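# Sharp growth of frequently hypercyclic harmonic functions: all $L^p$ means and all homogeneous differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gilmore, Saksman and Tylli found the least possible growth of the $L^2$ means of a harmonic function on $\mathbb R^N$ that is frequently hypercyclic for $\partial/\partial x_k$. We show that the same bound can be attained in the supremum norm. We also find the sharp rate for every $1\le p\le\infty$, which answers their question. More generally, for $N\ge3$ we solve the growth problem for hypercyclic and frequently hypercyclic functions of every homogeneous differential operator with constant real coefficients. There are exactly two kinds of behaviour. For mixed derivatives $D^\alpha$ we compute the least exponential type $\tau_\alpha$, and show that $e^{\tau_\alpha r}$ must be multiplied by a factor exceeding every power of $r$.

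## 1. Introduction

Let $N\ge3$, and let $\mathcal H$ be the space of real harmonic functions on $\mathbb R^N$, with the topology of locally uniform convergence. A function $h$ is *hypercyclic* for an operator $T$ on $\mathcal H$ if the set $\{n:T^nh\in\Omega\}$ is nonempty, and hence infinite, for every nonempty open $\Omega\subset\mathcal H$. It is *frequently hypercyclic* if all these sets have positive lower density.

Let $\sigma$ be normalised surface measure on the unit sphere $S$, and put
$$M_p(h,r)=\|h(r\,\cdot)\|_{L^p(\sigma)},\qquad 1\le p\le\infty .$$

### Previous results

In this list $\varphi$ is an arbitrary positive function tending to infinity.

* Aldred and Armitage [1] showed that a $\partial/\partial x_k$-hypercyclic function can satisfy $M_2(h,r)\le\varphi(r)e^rr^{-(N-1)/2}$ for large $r$, and that $\varphi$ cannot be replaced by a constant.
* Blasco, Bonilla and Grosse-Erdmann [5] showed that a $\partial/\partial x_k$-frequently hypercyclic function can satisfy $M_2(h,r)\le\varphi(r)e^rr^{-N/2+3/4}$ for large $r$, but not $M_2(h,r)=o(e^rr^{-N/2+3/4})$.
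* Gilmore, Saksman and Tylli [9] replaced this last $\varphi$ by an arbitrarily small constant. They asked for the sharp rates when $p\ne2$. For entire functions on $\mathbb C$ these rates are due to Drasin and Saksman [8], and to Bonet and Bonilla [7] when $p=1$.
* For general $D^\alpha$ there are hypercyclic [2] and frequently hypercyclic [5] functions that are $O(e^{c|x|})$, for any $c>c_N$. Here $c_N$ is an explicit constant larger than $\sqrt{N/2}$. For $\alpha=(1,\dots,1)$, no $c<\sqrt{N/2}$ is possible.

To my knowledge, sharp rates for $N\ge3$ were known neither for $p\ne2$ nor for mixed derivatives.

### New results

Let $P$ be a real homogeneous polynomial of degree $m\ge1$, and let $T=P(D)$, where $D=(\partial/\partial x_1,\dots,\partial/\partial x_N)$. We assume that $|x|^2$ does not divide $P$, since otherwise $T=0$ on $\mathcal H$.

The dot denotes the complex bilinear product on $\mathbb C^N$. Put
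$$\mathcal N=\{\zeta\in\mathbb C^N:\zeta\cdot\zeta=0\},\qquad V=\{\zeta\in\mathcal N:|\zeta|^2=2\}=\{a+ib:a,b\in S,\ a\perp b\}.$$
Since $\zeta\cdot\zeta$ is irreducible, $P$ does not vanish identically on $V$. Define
$$\tau=\Big(\max_V|P|\Big)^{-1/m},\qquad E=\{\zeta\in V:|P(\zeta)|=\tau^{-m}\}.$$
The real algebraic set $E$ has dimension at most $N-1$ (Lemma 3). We call $P$ **thick** if $\dim E=N-1$, and **thin** otherwise. Finally, put
$$\gamma(p)=\frac{N-2}{2}+\frac1{2\min(p,2)} .$$

**Theorem A.** *Let $P$ be thick.*

*(i) Let $1<p\le\infty$. For every $\varepsilon>0$ there is a frequently hypercyclic $h$ with*
$$M_p(h,r)\le\varepsilon\,e^{\tau r}r^{-\gamma(p)}\qquad\text{for all }r>0 .$$
*Every frequently hypercyclic $h$ satisfies $\limsup_{r\to\infty}e^{-\tau r}r^{\gamma(p)}M_p(h,r)>0$.*

*(ii) Let $\varphi(r)\to\infty$. There are a frequently hypercyclic $h_1$ and a hypercyclic $h_2$ with*
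$$M_1(h_1,r),\ M_\infty(h_2,r)\le\varphi(r)\,e^{\tau r}r^{-(N-1)/2}\qquad\text{for large }r.$$
*Every hypercyclic $h$ satisfies $\limsup_{r\to\infty}e^{-\tau r}r^{(N-1)/2}M_1(h,r)=\infty$.*

**Theorem B.** *Let $P$ be thin. If $\varphi(r)/r^A\to\infty$ for every $A$, then there is a frequently hypercyclic $h$ with*
$$M_\infty(h,r)\le\varphi(r)e^{\tau r}\qquad\text{for large }r .$$
*Every hypercyclic $h$ satisfies $\limsup_{r\to\infty}e^{-\tau r}r^{-A}M_1(h,r)=\infty$ for every $A$.*

Since $M_p$ increases with $p$, these theorems give the critical growth for both notions, every $P$ and every $p\in[1,\infty]$.

**Theorem C.** *Let $P(x)=x^\alpha$ with $m=|\alpha|\ge1$.*

*(i) If $P=x_k^m$, then $P$ is thick and $\tau=1$.*

*(ii) Otherwise $P$ is thin and $\tau=\tau_\alpha:=\prod_{\alpha_j>0}s_j^{-\alpha_j/(2m)}$, where*

* *$s_j=2\alpha_j/m$ for all $j$, if $\max_j\alpha_j\le m/2$;*
* *$s_k=1$ and $s_j=\alpha_j/(m-\alpha_k)$ for $j\neq k$, if $\alpha_k>m/2$.*

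*We have $\tau_\alpha\le\sqrt{N/2}$, with equality for $\alpha=(1,\dots,1)$.*

In particular, for every $\varepsilon>0$ there is a $\partial/\partial x_k$-frequently hypercyclic harmonic function satisfying the **pointwise** bound
$$|h(x)|\le\varepsilon\,\frac{e^{|x|}}{|x|^{N/2-3/4}}\qquad(x\ne0).$$
This strengthens the main theorem of [9]. Theorems B and C also replace $c_N$ by the exact type.

**Method.** In place of the polynomial primitives of [1, 9], we superpose harmonic exponentials $e^{\zeta\cdot x}$ with $\zeta\in E$. The use of such eigenvectors goes back to Godefroy and Shapiro [10], and the use of unimodular eigenvector fields to Bayart and Grivaux [4]. Blocks starting at perfect squares, with Rudin–Shapiro or de la Vallée-Poussin coefficients, are taken from Drasin and Saksman [8]. The main new steps are Lemmas 3, 4 and 6.

## 2. Preliminaries

The substitution $h(x)=\tilde h(\tau x)$ conjugates $P(D)$ to $\tau^mP(D)$, and $M_p(h,r)=M_p(\tilde h,\tau r)$. We may therefore **assume in Sections 2–7 that $\tau=1$**. Then
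$$f:=1-|P|^2\ge0\ \text{ on }V,\qquad E=\{f=0\}.$$
Write $\lambda=(N-2)/2$. Let $\mathcal H_{\mathbb C}$ be the space of complex-valued harmonic functions, with seminorms $\|u\|_R=\sup_{|x|\le R}|u(x)|$.

The group $SO(N)$ acts transitively on $V$. Hence $\mathcal N^*=\mathcal N\setminus\{0\}$ is a connected complex manifold of dimension $N-1$. Define $\pi:V\to S$ by $\pi(a+ib)=a$.

The unique $O(N)$-invariant probability measure on $V$ is $d\nu=d\sigma_a(b)\,d\sigma(a)$, where $\sigma_a$ is normalised measure on $S\cap a^\perp$. By uniqueness, $\nu$ is also invariant under $\zeta\mapsto e^{i\theta}\zeta$.

For $\zeta\in\mathcal N$ the function $e_\zeta(x)=e^{\zeta\cdot x}$ is harmonic, and $Te_\zeta=P(\zeta)e_\zeta$. For $\zeta=a+ib\in V$ we have $\zeta\cdot a=1$ and $|\zeta\cdot x|\le|x|$ for real $x$. Thus, for $\omega\in S$,
$$|\zeta\cdot\omega-1|\le|\omega-a|,\qquad |e^{r\zeta\cdot\omega}|=e^re^{-r|\omega-a|^2/2}. \tag{1}$$
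We also use the elementary bound
$$\int_Se^{-r|\omega-a|^2/4}\,d\sigma(a)\le Cr^{-(N-1)/2}. \tag{2}$$

Let $\mathcal H_k$ be the space of complex homogeneous harmonic polynomials of degree $k$, with the inner product of $L^2(\sigma)$. These spaces are mutually orthogonal, and $d_k=\dim\mathcal H_k$ is asymptotic to a constant times $k^{2\lambda}$. Every $h\in\mathcal H_{\mathbb C}$ is a locally uniformly convergent sum $\sum H_k$ with $H_k\in\mathcal H_k$; see [3, Chapter 5]. It is also classical that each $\mathcal H_k$ is irreducible under $O(N)$.

For $\zeta\in V$, the polynomial $v_\zeta(x)=(\zeta\cdot x)^k$ lies in $\mathcal H_k$. Its squared norm is
$$w_k=\int_S(\omega_1^2+\omega_2^2)^k\,d\sigma=\frac{k!\,\Gamma(N/2)}{\Gamma(k+N/2)}\sim\Gamma(N/2)\,k^{-\lambda}.$$
The operator $H\mapsto\int_V\langle H,v_\zeta\rangle v_\zeta\,d\nu$ on $\mathcal H_k$ commutes with $O(N)$ and has trace $w_k$. By Schur's lemma,
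$$\int_V\langle H,v_\zeta\rangle\,v_\zeta\,d\nu(\zeta)=\frac{w_k}{d_k}H\qquad(H\in\mathcal H_k). \tag{3}$$

**Lemma 1.** *Let $\ell$ be a continuous linear functional on $\mathcal H_{\mathbb C}$. Then $\hat\ell(\zeta)=\ell(e_\zeta)$ is the restriction to $\mathcal N$ of an entire function. If $\hat\ell$ vanishes on a nonempty open subset of $\mathcal N^*$, then $\ell=0$.*

*Proof.* By the Hahn–Banach theorem, $\ell$ is given by a compactly supported measure. This proves the first claim.

Under the hypothesis, $\hat\ell=0$ on $\mathcal N^*$ by connectedness. Expanding $\hat\ell(z\zeta)$ in powers of $z$ shows that $\ell$ annihilates every $(\zeta\cdot x)^k$ with $\zeta\in V$. By (3) these polynomials span $\mathcal H_k$, so $\ell=0$. ∎

For a complex polynomial $Q$ and $r>0$, put
$$Y_r[Q](\omega)=\int_Ve^{r\bar\zeta\cdot\omega}Q(\zeta)\,d\nu(\zeta)\qquad(\omega\in S).$$

**Lemma 2.** *If $Q$ is homogeneous of degree $k$, then $Y_r[Q]$ is a spherical harmonic of degree $k$. For $h\in\mathcal H_{\mathbb C}$,*
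$$\int_Sh(r\omega)Y_r[Q](\omega)\,d\sigma(\omega)=\kappa_k(r)\,(Q(D)h)(0),\qquad \kappa_k(r)=\frac{w_k}{d_k}\,\frac{r^{2k}}{k!^2}.$$

*Proof.* Expand the exponential. Invariance of $\nu$ under $\zeta\mapsto e^{i\theta}\zeta$ gives
$$Y_r[Q]=\frac{r^k}{k!}\int_V\overline{v_\zeta}\,Q(\zeta)\,d\nu.$$
So the integral in the statement equals $\frac{r^{2k}}{k!}\int_V\langle H_k,v_\zeta\rangle Q(\zeta)\,d\nu$. Now apply $Q(D)$ to (3) with $H=H_k$, and use $Q(D)v_\zeta=k!\,Q(\zeta)$. ∎

We need three facts about semialgebraic sets. For the first two, see [6, Chapter 2].

**(S1)** Images of semialgebraic sets under semialgebraic maps are semialgebraic. A semialgebraic set of dimension $d$ contains a smooth submanifold of dimension $d$.

**(S2)** (Łojasiewicz inequality.) Let $F,G$ be continuous semialgebraic functions on a compact semialgebraic set, with $G=0$ wherever $F=0$. Then $|G|^M\le C|F|$ for some $M\in\mathbb N$ and some $C$.

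**(S3)** If $Z\subset\mathbb C^N=\mathbb R^{2N}$ is semialgebraic and $\dim Z\le N-2$, then some $q_0\in\mathbb C[\zeta]$ vanishes on $Z$ but not identically on $\mathcal N$.

To prove (S3), recall that $\dim Z$ is the Krull dimension of the ring of real polynomial functions on $Z$ [6, Section 2.8]. In the complexification of this ring, any $N-1$ elements are therefore algebraically dependent over $\mathbb C$. So some nonzero polynomial $q_0(\zeta_1,\dots,\zeta_{N-1})$ vanishes on $Z$. It does not vanish identically on $\mathcal N$, because $\mathcal N$ projects onto $\mathbb C^{N-1}$.

## 3. The geometry of $E$

At a point $\zeta\in E$, the Hessian of $f$ is a nonnegative quadratic form on $T_\zeta V$. Let $K_\zeta$ be its null space.

**Lemma 3.** *We have $\dim E\le N-1$. If $\Lambda\subset E$ is a smooth submanifold of dimension $N-1$, then:*

*(a) for every $\zeta\in\Lambda$ we have $T_\zeta\Lambda=K_\zeta$, $\ i\zeta\in T_\zeta\Lambda$, and $T_\zeta\Lambda\oplus iT_\zeta\Lambda=T_\zeta\mathcal N^*$;*

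*(b) $\pi|_\Lambda$ has rank $N-1$ at some point.*

*Proof.* On the part of $\mathcal N^*$ where $P\neq0$, consider
$$u(\zeta)=m\log(|\zeta|^2/2)-\log|P(\zeta)|^2.$$
This function is invariant under complex dilations and equals $-\log(1-f)$ on $V$. So $u\ge0$, and each $\zeta\in E$ is a minimum of $u$. The real Hessian $\mathsf h$ of $u$ at $\zeta$ restricts on $T_\zeta V$ to the Hessian of $f$.

Given $v\in T_\zeta\mathcal N^*$, take the Laplacian of $u$ along a holomorphic disc in $\mathcal N^*$ through $\zeta$ with tangent $v$. Since $\log|P|^2$ is pluriharmonic,
$$\mathsf h(v)+\mathsf h(iv)=4m\,\frac{|\zeta|^2|v|^2-|v\cdot\bar\zeta|^2}{|\zeta|^4}.$$
This is positive unless $v\in\mathbb C\zeta$. Hence the complex space $K_\zeta\cap iK_\zeta$ lies in $\mathbb C\zeta$. It is zero, because $\zeta\notin T_\zeta V$. Therefore $\dim K_\zeta\le N-1$.

Every smooth curve in $E$ through $\zeta$ has its tangent in $K_\zeta$. This applies in particular to the curve $e^{i\theta}\zeta$. The dimension bound now follows from (S1), and (a) follows by counting dimensions.

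For (b), note that $du=0$ on the complex vector space $T_\zeta\mathcal N^*$ when $\zeta\in E$. This gives
$$\frac{dP(v)}{P(\zeta)}=\frac m2\,\bar\zeta\cdot v.$$
If $\zeta=a+ib$ and $v=\dot a+i\dot b\in T_\zeta V$, then $\bar\zeta\cdot v=-2i\,b\cdot\dot a$. Writing $P=e^{i\Theta}$ locally on $\Lambda$, we obtain
$$d\Theta=-m\,b\cdot da\qquad\text{on }\Lambda. \tag{4}$$

Let $\rho$ be the maximal rank of $\pi|_\Lambda$. By the constant rank theorem, we may shrink $\Lambda$ so that $\pi$ is a submersion, with connected fibres, onto a $\rho$-dimensional submanifold $W\subset S$. By (4), $\Theta$ is constant on the fibres, so it descends to a function on $W$. By (4) again, for $a+ib\in\Lambda$ the orthogonal projection of $b$ onto $T_aW$ equals $-\nabla_W\Theta(a)/m$.

Thus the fibre $\{b:a+ib\in\Lambda\}$, which is a manifold of dimension $N-1-\rho$, lies in an affine subspace of $a^\perp$ of the same dimension. It is therefore open in that subspace. But it also lies in the unit sphere, which contains no line segment. Hence $\rho=N-1$. ∎

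**Lemma 4.** *Let $A=0$ if $P$ is thick, and let $A\ge0$ be arbitrary if $P$ is thin. There is $q\in\mathbb C[\zeta]$, not identically zero on $\mathcal N$, such that*
$$\sup_{a\in S}\int|q(a+ib)|\,|P(a+ib)|^n\,d\sigma_a(b)\le Cn^{-\lambda-A}\qquad(n\ge1).$$

*Proof.* We use the inequalities $|P|^n\le e^{-nf/2}$ and $f^ke^{-nf/2}\le C_kn^{-k}$.

If $P$ is thin, (S3) and (S2) give $q_0\not\equiv0$ on $\mathcal N$ with $|q_0|^M\le Cf$ on $V$. Take $q=q_0^{Mk}$ for an integer $k\ge\lambda+A$.

Now let $P$ be thick. Put $d=N-2$, and let $B$ be the closed unit ball of $\mathbb R^d$. For $O\in O(N)$ and $y\in\mathbb R^d$, set
$$\psi(y)=\frac{(0,\,2y,\,1-|y|^2)}{1+|y|^2},\qquad \zeta_O(y)=O\big(e_1+i\psi(y)\big),$$
$$f_O=f\circ\zeta_O,\qquad J_O=\det\nabla^2f_O .$$
Here $e_1$ is the first coordinate vector. Each fibre of $\pi$ is the union of two hemispheres $\zeta_O(B)$, and on each of them $d\sigma_a\le C\,dy$.

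The set
$$E_0=\{\zeta_O(y):O\in O(N),\ y\in B,\ f_O(y)=J_O(y)=0\}\subset E$$
is semialgebraic. At each $\zeta\in E_0$, the space $K_\zeta$ contains a nonzero vector of $\ker d\pi$. By Lemma 3, $E_0$ therefore contains no manifold of dimension $N-1$. So $\dim E_0\le N-2$.

Apply (S3) to $E_0$, and then (S2) on $O(N)\times B$. We obtain a polynomial $q=q_0^M$, not identically zero on $\mathcal N$, with
$$|q(\zeta_O(y))|\le C\big(|J_O(y)|+f_O(y)^d\big)\qquad(O\in O(N),\ y\in B).$$
The term $f_O^d$ contributes at most $Cn^{-d}$ to the integral. It remains to prove, uniformly in $O$, that
$$\int_B|J_O|\,e^{-nf_O/2}\,dy\le Cn^{-d/2}. \tag{5}$$

The functions $f_O$ are nonnegative on $\mathbb R^d$ and have uniformly bounded second derivatives. By Taylor's formula, $|\nabla f_O|^2\le Cf_O$.

After multiplication by $(1+|y|^2)^{2m+1}$, the equation $\nabla f_O(y)=\xi$ becomes a system of $d$ polynomial equations of degree at most $4m+2$. Its solutions with $J_O(y)\ne0$ are nonsingular. By Bézout's theorem there are at most $(4m+2)^d$ of them.

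The area formula for the map $\nabla f_O$ now bounds the left side of (5) by
$$\int_B|J_O|\,e^{-cn|\nabla f_O|^2}\,dy\le(4m+2)^d\int_{\mathbb R^d}e^{-cn|\xi|^2}\,d\xi=Cn^{-d/2}.\qquad∎$$

## 4. The lower bounds

Take $A$ and $q$ from Lemma 4. Write $q=\sum_{l=0}^{l_0}q_l$, where $q_l$ is homogeneous of degree $l$.

Choose $\zeta\in\mathcal N$ with $q(\zeta)\ne0$. A suitable multiple $u$ of $\operatorname{Re}e_\zeta$ or $\operatorname{Im}e_\zeta$ satisfies $|(q(D)u)(0)|>2$. Hence, for a large constant $C_0$, the open set
$$\Omega=\Big\{u\in\mathcal H:\ |(q(D)u)(0)|>2,\ \ \sum_l|(q_l(D)u)(0)|<C_0\Big\}$$
is nonempty.

Let $j$ be a large integer, and put
$$r=j^2,\qquad I_j=\{n:j^2\le mn<(j+1)^2\}.$$
Stirling's formula and the asymptotics of $w_k$ and $d_k$ give, as $j\to\infty$ and uniformly for $n\in I_j$,
$$\kappa_{mn}(r)\asymp e^{2r}r^{-3\lambda-1},\qquad \frac{\kappa_{mn+l}(r)}{\kappa_{mn}(r)}\to1\quad(0\le l\le l_0). \tag{6}$$

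For $n\in I_j$, define $Z_n=Y_r[qP^n]/\kappa_{mn}(r)$. Integrate first in $b$ and then in $a$. By (1), Lemma 4, (2) and (6),
$$\|Z_n\|_\infty\le C\,e^{-2r}r^{3\lambda+1}\cdot e^rr^{-(N-1)/2}\cdot r^{-\lambda-A}=C\mu,\qquad \mu:=e^{-r}r^{(N-1)/2-A}.$$
So the map $g\mapsto\big(\int_SgZ_n\,d\sigma\big)_{n\in I_j}$ has norm at most $C\mu$ from $L^1$ to $\ell^\infty$.

By Lemma 2, $Z_n\perp Z_{n'}$ when $|n-n'|>l_0$. Bessel's inequality on each residue class modulo $l_0+1$ gives a bound $C\mu$ from $L^2$ to $\ell^2$ as well. By the Riesz–Thorin theorem, the map has norm at most $C\mu$ from $L^p$ to $\ell^{p'}$ for $1\le p\le2$, where $1/p+1/p'=1$.

Lemma 2 also gives
$$\int_Sh(r\omega)Z_n(\omega)\,d\sigma=\sum_l\frac{\kappa_{mn+l}(r)}{\kappa_{mn}(r)}\,(q_l(D)T^nh)(0).$$
By (6), there is $j_0$ such that this has modulus at least $1$ whenever $j\ge j_0$, $n\in I_j$ and $T^nh\in\Omega$.

Put $n_j(h)=\#\{n\in I_j:T^nh\in\Omega\}$. We have shown that, if $j\ge j_0$ and $n_j(h)\ge1$, then
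$$n_j(h)^{1-1/p}\le C\,e^{-r}r^{(N-1)/2-A}M_p(h,r)\qquad(r=j^2,\ 1\le p\le2). \tag{7}$$
The constants $C$ and $j_0$ do not depend on $h$.

Suppose that $h$ is hypercyclic. Then so is $\delta h$ for every $\delta>0$, and thus $n_j(\delta h)\ge1$ for infinitely many $j$. Apply (7) to $\delta h$ with $p=1$, and let $\delta\to0$. This gives
$$\limsup_{r\to\infty}e^{-r}r^{(N-1)/2-A}M_1(h,r)=\infty .$$
The lower bounds in Theorem A(ii) and Theorem B follow.

Suppose that $h$ is frequently hypercyclic. If $n_j(h)=o(j)$, then $\{n:T^nh\in\Omega\}$ would have density zero. So there is $\delta>0$ with $n_j(h)\ge\delta j$ for infinitely many $j$. For $p\le2$ we have
$$\frac{N-1}2-\frac12\Big(1-\frac1p\Big)=\gamma(p).$$
Hence (7) with $A=0$ gives the lower bound in Theorem A(i) for $p\le2$. For $p>2$, use $M_p\ge M_2$.

## 5. Assembling a frequently hypercyclic function

Call a sequence $(u_n)_{n\in\mathbb Z}$ in $\mathcal H_{\mathbb C}$ a *chain* if
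$$Tu_n=u_{n-1}\ \text{ for all }n,\qquad \sum_{n\in\mathbb Z}\|u_n\|_R<\infty\ \text{ for all }R.$$

Suppose we are given chains $(u_{k,n})_n$, $k\ge1$, such that the sequence $(u_{k,0})_k$ is dense in $\mathcal H_{\mathbb C}$. Let $L_k\ge k$ be integers with
$$\sum_{|n|\ge L_k}\|u_{k,n}\|_k\le2^{-k}. \tag{8}$$
This holds whenever each $L_k$ is large enough. Define pairwise disjoint sets
$$\mathcal J_k=\{j\ge3L_k:\ j\equiv2^k\pmod{2^{k+1}}\}.$$
For $j\in\mathcal J_k$, let $g_j(z)=\sum_{0\le t<j/L_k}c_{j,t}z^t$ be a polynomial with $|c_{j,t}|\le1$. Put
$$B_j=\sum_tc_{j,t}\,u_{k,\,j^2+tL_k},\qquad F_k=\sum_{j\in\mathcal J_k}B_j,\qquad h=\operatorname{Re}\sum_{k\ge1}F_k . \tag{9}$$

**Lemma 5.** *The series (9) converge locally uniformly. If every $g_j$ has a coefficient equal to $1$, then $h$ is hypercyclic. If every $g_j$ with $j\in\mathcal J_k$ has at least $j/(12L_k)$ coefficients equal to $1$, then $h$ is frequently hypercyclic.*

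*Proof.* Call $j^2+tL_k$ an index of type $k$. It lies in $[j^2,j^2+j)$, and it is at least $L_k$.

Two different indices, of types $k$ and $k'$, differ by at least $\max(L_k,L_{k'})$. This is clear within one block. For blocks $j<j'$ it follows from $j'^2-(j^2+j)\ge j'$. Convergence of $F=\sum F_k$ now follows from (8).

Let $\mathcal A_k$ be the set of indices of type $k$ with $c_{j,t}=1$. For $s\in\mathcal A_k$,
$$\|T^sF-u_{k,0}\|_R\le\sum_{k'\ge1}\ \sum_{|n|\ge\max(L_k,L_{k'})}\|u_{k',n}\|_R .$$
For fixed $R$, the right side tends to $0$ as $k\to\infty$, by (8) and dominated convergence.

Every tail of the sequence $(u_{k,0})_k$ is dense. Hence each nonempty open subset of $\mathcal H_{\mathbb C}$ contains $\{T^sF:s\in\mathcal A_k\}$ for some $k$.

Under the first hypothesis, $\mathcal A_k$ is infinite. Under the second,
$$\#(\mathcal A_k\cap[0,n])\ge\sum_{j\in\mathcal J_k,\ j\le\sqrt n-1}\frac j{12L_k}\ge c_kn$$
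for large $n$, with $c_k>0$. Finally, $\operatorname{Re}:\mathcal H_{\mathbb C}\to\mathcal H$ is a continuous surjection that commutes with $T$. ∎

**Choice of coefficients.** Fix $p\in[1,\infty]$ and put $\beta=\min(\frac12,1-\frac1p)$. For $j\in\mathcal J_k$, let $s\ge1$ be the largest power of $2$ with $3sL_k\le j$. Then $s>j/(6L_k)$.

If $p\ge2$, let $g_j$ be the Rudin–Shapiro polynomial of degree $s-1$. Its coefficients are $\pm1$, and $|g_j|\le\sqrt{2s}$ on the unit circle $\mathbb T$ [11]. Choose the overall sign so that at least half of the coefficients are $+1$.

If $p<2$, let
$$g_j(z)=s^{-1}(1+z+\dots+z^{s-1})(1+z+\dots+z^{2s-1}).$$
Its coefficients lie in $[0,1]$, and $s+1$ of them equal $1$. Moreover $\|g_j\|_\infty=2s$, and $\|g_j\|_1\le\sqrt2$ by the Cauchy–Schwarz inequality.

In both cases the second hypothesis of Lemma 5 holds, and Hölder's inequality gives
$$\|g_j\|_{L^p(\mathbb T)}\le2s^\beta\le2(j/L_k)^\beta . \tag{10}$$

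## 6. The upper bounds in Theorem A

Let $P$ be thick. By (S1) and Lemma 3(b), $E$ contains a smooth graph
$$\Lambda=\{\zeta(a)=a+ib(a):a\in U\}$$
over a nonempty open set $U\subset S$. Shrink $U$ so that $P(\zeta(a))=e^{i\Theta(a)}$ with $\Theta$ smooth and real.

By Lemma 3(a), $i\zeta$ is tangent to $\Lambda$. It therefore defines a smooth real vector field $X$ on $U$. By Euler's identity for $P$,
$$X\zeta=i\zeta,\qquad X\Theta=m .$$
Put $\tilde X=X+\operatorname{div}X$. Then $\int_U\tilde XG\,d\sigma=0$ for all $G\in C_c^\infty(U)$.

### The chains

For complex-valued $\phi\in C_c^\infty(U)$, define
$$u_n^\phi(x)=\int_Ue^{\zeta(a)\cdot x}\,e^{-in\Theta(a)}\phi(a)\,d\sigma(a).$$
Clearly $Tu_n^\phi=u_{n-1}^\phi$. Two integrations by parts along $X$ give $\|u_n^\phi\|_R=O(n^{-2})$. So $(u_n^\phi)_n$ is a chain.

The functions $u_0^\phi$ form a dense subspace of $\mathcal H_{\mathbb C}$. To see this, let $\ell$ be a continuous functional that annihilates them. Then $\hat\ell=0$ on $\Lambda$. By Lemma 3(a), if a holomorphic function on $\mathcal N^*$ vanishes on $\Lambda$, then so do its first derivatives in local holomorphic coordinates. This statement is local, so by induction all derivatives of $\hat\ell$ vanish on $\Lambda$. Hence $\hat\ell$ vanishes on an open set, and $\ell=0$ by Lemma 1.

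### The block estimate

**Lemma 6.** *For each $\phi\in C_c^\infty(U)$ there is a constant $C_\phi$ with the following property. Let $j\ge1$, let $\chi$ be a trigonometric polynomial of degree at most $j$, and put*
$$B(x)=\int_Ue^{\zeta(a)\cdot x}\,e^{-ij^2\Theta}\chi(\Theta)\,\phi\,d\sigma(a).$$
*Then for $r\ge1$ and $1\le p\le\infty$,*
$$M_p(B,r)\le C_\phi\,\|\chi\|_p\,\frac{e^r\,r^{-(N-1)/2}}{(1+|\sqrt r-j\sqrt m|)^2}.$$

*Proof.* For $\omega\in S$ and $a\in U$, let $z=r\,\zeta(a)\cdot\omega$. All derivatives act on $a$, and $Xz=iz$. Put $\Phi_l=(X-ir)^le^z$, so that
$$\Phi_0=e^z,\qquad \Phi_1=i(z-r)e^z,\qquad \Phi_2=-\big(z+(z-r)^2\big)e^z .$$
We have $|z|\le r$, and $|z-r|\le r|\omega-a|$ by (1). The second part of (1) then gives
$$|\Phi_l|\le Cr^{l/2}e^re^{-r|\omega-a|^2/4}\qquad(l=0,1,2). \tag{11}$$

Put $G_l=\tilde X^l(\chi(\Theta)\phi)$. This is a sum of the functions $\chi^{(t)}(\Theta)$, $t\le l$, multiplied by fixed smooth functions supported in $\operatorname{supp}\phi$.

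Since $d\Theta\ne0$, the function $\Theta$ is locally a coordinate. So every $2\pi$-periodic function $g$ satisfies
$$\|g\circ\Theta\|_{L^p(\operatorname{supp}\phi)}\le C_\phi\|g\|_p.$$
Bernstein's inequality $\|\chi'\|_p\le j\|\chi\|_p$ now yields
$$\|G_l\|_{L^p(\sigma)}\le C_\phi\,j^l\,\|\chi\|_p\qquad(l=0,1,2). \tag{12}$$

Define
$$I_{l,l'}(\omega)=\int_U\Phi_l\,G_{l'}\,e^{-ij^2\Theta}\,d\sigma(a),$$
so that $I_{0,0}(\omega)=B(r\omega)$. The kernel on the right of (11) is symmetric in $a$ and $\omega$. Schur's test, together with (2) and (12), gives
$$\|I_{l,l'}\|_{L^p(\sigma)}\le C_\phi\,r^{l/2}j^{l'}\,e^rr^{-(N-1)/2}\|\chi\|_p\qquad(l,l'\le2). \tag{13}$$

The identity $\int_U\tilde X(\Phi_lG_{l'}e^{-ij^2\Theta})\,d\sigma=0$ reads
$$i(mj^2-r)I_{l,l'}=I_{l+1,l'}+I_{l,l'+1}.$$
Applying it twice, we get
$$-(mj^2-r)^2I_{0,0}=I_{2,0}+2I_{1,1}+I_{0,2}.$$
By (13), the right side has norm at most $C_\phi(\sqrt r+j\sqrt m)^2e^rr^{-(N-1)/2}\|\chi\|_p$. Therefore
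$$|\sqrt r-j\sqrt m|^2\,M_p(B,r)\le C_\phi\, e^rr^{-(N-1)/2}\|\chi\|_p.$$
Combine this with (13) for $l=l'=0$. ∎

### Completion of the proof

Choose $\phi_k$ so that the sequence $(u_0^{\phi_k})_k$ is dense, and use the chains $u_{k,n}=u_n^{\phi_k}$ in (9). For $j\in\mathcal J_k$, the block $B_j$ has the form treated in Lemma 6, with
$$\chi(\theta)=g_j(e^{-iL_k\theta}).$$
This $\chi$ has degree less than $j$, and $\|\chi\|_p=\|g_j\|_p$. Below, $C_k$ denotes constants that depend on $\phi_k$ **but not on $L_k$**.

By Lemma 6 and (10), for $r\ge1$,
$$M_p(F_k,r)\le C_kL_k^{-\beta}\,e^rr^{-(N-1)/2}\sum_{j\ge3L_k}\frac{j^\beta}{(1+|\sqrt r-j\sqrt m|)^2}. \tag{14}$$

*Part (i).* Here $0<\beta\le\frac12$. Since $j\le\sqrt r\,(1+|\sqrt r-j\sqrt m|)$, the sum in (14) is at most $Cr^{\beta/2}$. Also $\frac{N-1}2-\frac\beta2=\gamma(p)$. Hence
$$M_p(F_k,r)\le C_kL_k^{-\beta}e^rr^{-\gamma(p)}\qquad(r\ge1).$$
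Choose $L_k\ge k$ so large that (8) holds and $C_kL_k^{-\beta}\le2^{-k}\varepsilon/e$. Then $h$ is frequently hypercyclic by Lemma 5, and
$$M_p(h,r)\le(\varepsilon/e)\,e^rr^{-\gamma(p)}\qquad(r\ge1).$$
For $r<1$, monotonicity of the means gives $M_p(h,r)\le M_p(h,1)\le\varepsilon\le\varepsilon e^rr^{-\gamma(p)}$.

*Part (ii).* We may assume $\varphi\ge1$. Take $p=1$, so that $\beta=0$. The sum in (14) is then bounded uniformly in $r$ and $L_k$. As $L_k\to\infty$, it tends to $0$ uniformly for $r$ in bounded sets.

Since $\varphi(r)\to\infty$, we can choose $L_k\ge k$ so that (8) holds and
$$M_1(F_k,r)\le2^{-k}\varphi(r)e^rr^{-(N-1)/2}\qquad(r\ge1).$$
Summing over $k$ gives the frequently hypercyclic function $h_1$.

For $h_2$, take $g_j=1$ for every $j$. Lemma 6 then gives (14) with $p=\infty$ and with $\beta$ replaced by $0$. Choose $L_k$ in the same way. The resulting function is hypercyclic by Lemma 5 and satisfies the required bound. This proves Theorem A. ∎

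## 7. The upper bound in Theorem B

Since $E$ is invariant under $\zeta\mapsto e^{i\theta}\zeta$, there is $\zeta_0\in E$ with $P(\zeta_0)=1$. By Euler's identity, the derivative of $P$ at $\zeta_0$ in the direction $\zeta_0$ is $m\ne0$. So near $\zeta_0$, the set $\{P=1\}$ is a complex hypersurface of $\mathcal N^*$ transverse to $\mathbb C\zeta_0$.

Let $\eta(w)$, for $w$ near $0\in\mathbb C^{N-2}$, be a holomorphic parametrisation of this hypersurface with $\eta(0)=\zeta_0$. Then $(z,w)\mapsto z\eta(w)$ is a local biholomorphism into $\mathcal N^*$ at $(1,0)$.

For a multi-index $\mu$, put
$$G_\mu(\theta,x)=\partial_w^\mu\exp\big(e^{i\theta}\eta(w)\cdot x\big)\Big|_{w=0}.$$
This function is harmonic in $x$, and $TG_\mu=e^{im\theta}G_\mu$. It is a polynomial in $e^{i\theta}x$ multiplied by $\exp(e^{i\theta}\zeta_0\cdot x)$. The last factor has modulus at most $e^{|x|}$.

Given finitely many smooth $2\pi$-periodic functions $\phi_\mu$, define
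$$u_n(x)=\sum_\mu\int_0^{2\pi}e^{-imn\theta}\phi_\mu(\theta)G_\mu(\theta,x)\,d\theta .$$
Then $Tu_n=u_{n-1}$. Two integrations by parts give
$$|u_n(x)|\le C(1+n^2)^{-1}(1+|x|)^Ae^{|x|}, \tag{15}$$
with $C$ and $A$ independent of $n$ and $x$. So $(u_n)$ is a chain.

The functions $u_0$ obtained in this way form a dense subspace. Indeed, suppose that $\ell$ annihilates them. Then $\partial_w^\mu\hat\ell(e^{i\theta}\eta(w))|_{w=0}=0$ for all $\mu$ and $\theta$. Thus $\hat\ell(z\eta(w))=0$ for small $w$ and $|z|=1$, and hence for all $z$. By Lemma 1, $\ell=0$.

Choose such chains $(u_{k,n})_n$ with $(u_{k,0})_k$ dense. Form (9) with the Rudin–Shapiro coefficients. By (15),
$$M_\infty(F_k,r)\le C_kL_k^{-1}(1+r)^{A_k}e^r,$$
where $C_k$ and $A_k$ do not depend on $L_k$.

We may assume $\varphi\ge1$, so that $(1+r)^{A_k}/\varphi(r)$ is bounded. Choose $L_k\ge k$ so large that (8) holds and $M_\infty(F_k,r)\le2^{-k}\varphi(r)e^r$ for all $r$. Then $M_\infty(h,r)\le\varphi(r)e^r$, and $h$ is frequently hypercyclic by Lemma 5. This proves Theorem B. ∎

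## 8. Proof of Theorem C

We now drop the normalisation $\tau=1$.

(i) On $V$ we have $|\zeta_k|\le1$. Equality holds exactly when $\zeta=e^{i\theta}(e_k+ib)$, where $e_k$ is the $k$th coordinate vector and $b\in S\cap e_k^\perp$. So $\tau=1$, and $E\cong S^1\times S^{N-2}$ has dimension $N-1$.

(ii) For $\zeta\in V$, the numbers $t_j=|\zeta_j|^2$ satisfy
$$0\le t_j\le1,\qquad\sum_jt_j=2. \tag{16}$$
Conversely, (16) implies that no $t_j$ exceeds the sum of the others. So there is a closed, possibly degenerate, plane polygon with side lengths $t_j$. In other words, there are $z_j\in\mathbb C$ with $|z_j|=t_j$ and $\sum z_j=0$. Taking $\zeta_j=\sqrt{z_j}$ gives a point of $V$.

Hence $\tau^{-2m}$ is the maximum of $\prod t_j^{\alpha_j}$ subject to (16). We claim that this maximum is attained only at $t=s$.

If all $\alpha_j\le m/2$, the claim follows from the weighted AM–GM inequality. Suppose instead that $m/2<\alpha_k<m$. For fixed $t_k>0$, the same inequality gives
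$$\prod_jt_j^{\alpha_j}\le c\,t_k^{\alpha_k}(2-t_k)^{m-\alpha_k},$$
with equality exactly when the remaining $t_j$ are proportional to the $\alpha_j$. The right side is strictly increasing for $t_k\in[0,1]$. So the unique maximiser is again $s$.

This proves the formula for $\tau_\alpha$. The point with all $t_j=2/N$ satisfies (16), so $\tau_\alpha\le\sqrt{N/2}$. That point is the maximiser when $\alpha=(1,\dots,1)$.

It remains to show that $P$ is thin. We saw in Section 6 that, for thick $P$, a holomorphic function on $\mathcal N^*$ that vanishes on $E$ vanishes on an open set, and hence identically. So it suffices to find a polynomial that vanishes on $E$ but not identically on $\mathcal N$.

On $E$ we have $|\zeta_j|^2=s_j$ for all $j$. If some $\alpha_j=0$, the polynomial $\zeta_j$ has the required property. Otherwise all $s_j$ are positive. Conjugating $\sum\zeta_j^2=0$ and using $\bar\zeta_j=s_j/\zeta_j$ shows that
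$$q(\zeta)=\sum_js_j^2\prod_{l\ne j}\zeta_l^2$$
vanishes on $E$. Since $N\ge3$, there is a point of $\mathcal N$ with $\zeta_1=0$ and all other coordinates nonzero. At that point $q\ne0$. ∎

## 9. Two further consequences

**Second-order operators.** Let $P$ be a real quadratic form with largest and smallest eigenvalues $\mu_+>\mu_-$, of multiplicities $k_+$ and $k_-$. We have
$$|P(\zeta)|=\max_\theta\operatorname{Re}P(e^{i\theta}\zeta),\qquad \operatorname{Re}P(a+ib)=P(a)-P(b).$$
It follows that $\tau=(\mu_+-\mu_-)^{-1/2}$. The set $E$ consists of the points $e^{i\theta}(a+ib)$, where $a$ and $b$ are unit eigenvectors for $\mu_+$ and $\mu_-$. So $\dim E=k_++k_--1$.

Thus Theorem A applies if $P$ has exactly two distinct eigenvalues, and Theorem B applies otherwise. For example, Theorem A covers the partial Laplacians $\partial_1^2+\dots+\partial_k^2$ with $k<N$.

**The extremal function must depend on $p$.** For thick $P$, no frequently hypercyclic function satisfies the bound of Theorem A(i) both for some $p<2$ and for some $p>2$. Otherwise Hölder's inequality would give $M_2(h,r)=o(e^{\tau r}r^{-\gamma(2)})$, contradicting the lower bound for $p=2$.
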